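\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{obs}{Observation}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}

\title{Frog models on directed trees through the first good vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gallo and Rodriguez identified the critical parameter of the frog model with geometric lifetime on a directed regular tree as the point where an explicit series equals one. We deduce their theorem from one elementary identity, using neither renewal theory nor branching processes. The identity also shows that the model dies out at the critical point, and that the survival probability grows linearly just above it.
\end{abstract}

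\maketitle

\section{Introduction}

This note gives a short and self-contained proof of the theorem of Gallo and Rodriguez \cite{GR} that locates the phase transition of the frog model on directed regular trees.

In a frog model, every vertex of a rooted graph carries one particle, called a frog. At first only the frog of the root is awake. An awake frog performs a random walk, wakes up the sleeping frogs that it meets, and dies after a random number of steps. The model survives if there are awake frogs at all times.

For simple random walks with geometric lifetimes on $\bT_d$, the tree in which all degrees equal $d+1$, a phase transition for survival was established in \cite{AMP}. The upper bound on the critical parameter was then lowered in \cite{LMP}, \cite{GR}, \cite{LU} and \cite{GP}, each time by comparison with a model in which activation only travels away from the root. For such a model, \cite{GR} found the exact critical parameter. The proof has four ingredients. A first moment bound and an embedded Galton--Watson process reduce the problem to a single branch. A result of \cite{GGJR} relates that branch to a renewal sequence. The renewal theorem for defective distributions gives the decay rate of this sequence. Finally, a perturbation theorem gives the continuity of the rate in the parameter. The later account in \cite[Theorem 2]{GP} follows the same route. A related power series criterion, for firework processes on Galton--Watson trees, is in \cite[Theorem 5.2]{BZ}.

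We replace all four ingredients by one decomposition. Call a vertex good if waking its frog is enough for level $n$ to be reached, and split according to the first good vertex visited by the frog of the root. The idea has two precedents. When the target is one vertex instead of a whole level, this splitting yields the recursion \cite[(4.2)]{LMP}, which is the renewal equation behind \cite{GGJR,GR}. For Galton--Watson trees, Geiger \cite{Geiger} splits according to the first child having descendants in generation $n$. The advantage of a whole level as target is that the recursion concerns the survival probability itself. We can then conclude as in the classical proof of the Galton--Watson extinction criterion.

Section \ref{sec:model} defines the model and states the results, and Section \ref{sec:appl} applies the method to cone percolation. Section \ref{sec:series} records two elementary facts about the series. The main proofs are in Section \ref{sec:proofs}; they use none of the results cited above.

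\section{Frog model on directed trees}\label{sec:model}

\subsection{Definition of the model}

Fix $d\ge2$ and $c\in(0,1]$. Let $o$ be the root of $\bT_d$ and direct all edges away from it. The \emph{level} $|v|$ of a vertex is its distance to $o$. We write $u<v$ when $u$ is a strict ancestor of $v$. The \emph{subtree of $v$} consists of $v$ and its descendants.

Each vertex $u$ is given a walk started at $u$, which jumps at each step to a uniformly chosen child, and a lifetime $\mathcal T_u\in\{0,1,\dots\}$ with
\[
\bP(\mathcal T_u\ge k)=c(dq)^k,\qquad k\ge1 .
\]
All these objects are independent. The formula requires $q\le1/d$, and it will be enough to consider $0<q<1/d$. We say that the frog of $u$ \emph{visits} $v$, and write $u\to v$, if one of the first $\mathcal T_u$ jumps of its walk lands at $v$. This is defined whether or not the frog is ever woken. Walks skip no vertex, so
\begin{equation}\label{eq:noskip}
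u\to w\ \text{ and }\ u<v\le w\quad\Longrightarrow\quad u\to v .
\end{equation}
Moreover,
\begin{equation}\label{eq:visit}
\sum_{|v|=k}\bP(o\to v)=c(dq)^k\quad(k\ge1),
\qquad
\bP(u\to v)=cq^{|v|-|u|}\quad(o<u<v).
\end{equation}

\begin{obs}
We count the lifetime as the number of jumps. This is the convention that gives the visiting probabilities $cq^k$ of \cite[display (1)]{GR}, on which the theorem of that paper is based.
\end{obs}

The \emph{cluster} $C_u$ consists of $u$ and of the endpoints of all chains $u\to u_1\to\dots\to u_j$. It is the set of vertices whose frogs wake up when the process is started from $u$, and it depends only on the frogs of the subtree of $u$. Survival means that $C_o$ is infinite. Set
\[
\theta=\theta(q):=\bP(C_o\text{ is infinite}),\qquad q_c:=\inf\{q>0:\theta(q)>0\},
\]
and, for $n\ge0$,
\[
\theta_n:=\bP(C_u\text{ contains a vertex at distance $n$ from }u).
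\]
This number is the same for every $u$, the root included: all of $C_u\setminus\{u\}$ lies in the subtree of the child to which the frog of $u$ first jumps, and that subtree is always $d$-ary. Lifetimes are unbounded, so $\theta_n>0$. Clusters are connected by \eqref{eq:noskip}, so $\theta_n\downarrow\theta$.

\subsection{Results}

Define
\[
m(q):=\sum_{k\ge1}c(dq)^k\prod_{i=1}^{k-1}(1-cq^i).
\]

\begin{thm}[Gallo and Rodriguez \cite{GR}]\label{thm:main}
Let $d\ge2$ and $c\in(0,1]$. Then $q_c$ is the unique solution in $(0,1)$ of $m(q)=1$, and $0<q_c<1/d$.
\end{thm}

The proofs in \cite{GR,GP} leave open what happens at $q=q_c$. Our argument settles this with a few more lines.

\begin{coro}\label{cor:critical}
For $0<q<1/d$,
\[
(1-dq)^2\,\frac{(m(q)-1)^+}{c(dq)^2}\ \le\ \theta(q)\ \le\ \frac{d}{d-1}\,\frac{(m(q)-1)^+}{c(dq)^2}.
\]
In particular $\theta(q_c)=0$, and $\theta(q)/(q-q_c)$ stays between two positive constants as $q\downarrow q_c$.
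\end{coro}

\section{Application: cone percolation with geometric radius}\label{sec:appl}

In the cone percolation model of \cite{JMZ}, the vertices of $\bT_d$ carry independent radii $X_u$. We take $\bP(X_u\ge k)=p^k$. The root is informed, and each informed vertex $u$ informs all its descendants within distance $X_u$. Let $p_c^{\mathbf{cp}}$ be the infimum of the values of $p$ for which infinitely many vertices are informed with positive probability. Gallo and Rodriguez observed that their method also determines this value. So does ours.

\begin{prop}[\cite{GR}]\label{prop:cone}
For $d\ge2$, $p_c^{\mathbf{cp}}$ is the solution of $m(p)=1$ with $c=1$.
\end{prop}

\section{Interlude: The series $m$}\label{sec:series}

The series is the expected number of vertices visited by the frog of the root and by no other frog. To state this, for $v\ne o$ let
\[
E_v:=\{o\to v\}\cap\{\text{no $u$ with $o<u<v$ satisfies }u\to v\}.
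\]

\begin{lem}\label{lem:mean}
For $0<q<1/d$ we have $\sum_{v\ne o}\bP(E_v)=m(q)<\infty$.
\end{lem}

\begin{proof}
If $|v|=k$, independence and \eqref{eq:visit} give $\bP(E_v)=\bP(o\to v)\prod_{i=1}^{k-1}(1-cq^i)$. Sum over level $k$, and then over $k$. The total is at most $\sum_k c(dq)^k<\infty$.
\end{proof}

\begin{lem}\label{lem:root}
There is $q_*\in(0,1/d)$ such that $m<1$ on $(0,q_*)$, $m(q_*)=1$, and $m>1$ on $(q_*,1)$.
\end{lem}

\begin{proof}
The $k$-th term of the series equals $cd^kq\prod_{i=1}^{k-1}(q-cq^{i+1})$. It is strictly increasing on $[0,1/2]$, because there $1-c(i+1)q^i\ge1-(i+1)2^{-i}\ge0$. The series converges locally uniformly on $[0,1/d)$, so on this interval $m$ is continuous and strictly increasing, with $m(0)=0$. Finally, $\prod_{i\ge1}(1-cq^i)$ is positive and decreasing in $q\in(0,1)$. Hence $m(q)\to\infty$ as $q\uparrow1/d$, and $m=\infty$ on $[1/d,1)$.
\end{proof}

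\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
There are two steps: (1) we prove an identity for $\theta_n$, and (2) we let $n$ tend to infinity in it. Fix $0<q<1/d$.

\smallskip
\emph{Step 1.} Let $n\ge1$. Call a vertex $v$ with $|v|\le n$ \emph{good} if $C_v$ meets level $n$. This has probability $\theta_{n-|v|}$. For $1\le|v|\le n$, let
\[
E_{v,n}:=E_v\cap\{\text{the frog of $o$ visits no good vertex before }v\}.
\]
We claim that
\begin{equation}\label{eq:identity}
\theta_n=\sum_{1\le|v|\le n}\bP(E_{v,n})\,\theta_{n-|v|}.
\end{equation}

The root is good if and only if its frog visits a good vertex. If $v$ is the first good vertex it visits, then no $u$ with $o<u<v$ satisfies $u\to v$, since such a $u$ would be an earlier one. Therefore
\[
\{v\text{ is the first good vertex visited by the frog of }o\}=E_{v,n}\cap\{v\text{ is good}\}.
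\]

The two events on the right are independent. The second depends only on the frogs of the subtree of $v$, while the first depends only on the other frogs. Indeed, $E_v$ involves only the frogs of the strict ancestors of $v$. On $E_v$, by \eqref{eq:noskip}, the only frog that enters the subtree of $v$ from outside is that of $o$. So the clusters of the vertices visited before $v$ stay outside this subtree, and we can tell whether those vertices are good without looking at any frog inside it. Summing over $v$ proves \eqref{eq:identity}.

\smallskip
\emph{Step 2.} Suppose that $\theta>0$. In \eqref{eq:identity}, bound $\bP(E_{v,n})$ by $\bP(E_v)$ and let $n\to\infty$. Lemma \ref{lem:mean} and dominated convergence give $\theta\le m(q)\,\theta$. Thus $m(q)\ge1$.

Suppose instead that $\theta=0$. Since $\theta_{n-|v|}\ge\theta_n>0$, dividing \eqref{eq:identity} by $\theta_n$ gives
\[
\sum_{1\le|v|\le n}\bP(E_{v,n})\le1 .
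\]
For fixed $v$, only finitely many vertices can be visited before $v$, and each is good with a probability that tends to $\theta=0$. Hence $\bP(E_{v,n})\to\bP(E_v)$, and letting $n\to\infty$ as before gives $m(q)\le1$.

By Lemma \ref{lem:root}, it follows that $\theta(q)=0$ for $q<q_*$ and $\theta(q)>0$ for $q_*<q<1/d$. So $q_c=q_*$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:critical}}]
If $\theta=0$, then $m(q)\le1$ by Step 2 and all three quantities vanish. Let $\theta>0$. As $n\to\infty$, the event $E_{v,n}$ increases to $E_v\setminus I_v$, where $I_v$ is the event that $C_u$ is infinite for some $u$ with $o<u<v$. Passing to the limit in \eqref{eq:identity} and dividing by $\theta$, we get $\sum_{v\ne o}\bP(E_v\setminus I_v)=1$. By Lemma \ref{lem:mean}, this says that
\[
m(q)-1=\sum_{v\ne o}\bP(E_v\cap I_v).
\]
The event $I_v$ is independent of the frog of $o$, so each term is at most $\bP(o\to v)(|v|-1)\theta$. Now let $|v|=2$ and let $u$ be the parent of $v$. Then $E_v\cap I_v$ means that $o\to v$, that $C_u$ is infinite, and that the first jump from $u$ avoids $v$. By symmetry among the $d$ children of $u$, this has probability $\bP(o\to v)(1-1/d)\theta$. Using \eqref{eq:visit},
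\[
\frac{d-1}{d}\,c(dq)^2\,\theta\ \le\ m(q)-1\ \le\ \theta\sum_{k\ge2}(k-1)c(dq)^k=\frac{c(dq)^2}{(1-dq)^2}\,\theta .
\]
These are the stated bounds, and $m(q_c)=1$ gives $\theta(q_c)=0$.

For the last assertion, $m$ is a locally uniform limit of polynomials in the complex disc $|q|<1/d$, so it is differentiable at $q_c$. Its first term is $cdq$ and the others increase on $(0,1/d)$, so $m'(q_c)\ge cd>0$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop:cone}}]
Let $0<p<1/d$. Write $u\to v$ when $u<v$ and $|v|-|u|\le X_u$, and define clusters as before. The root of $\bT_d$ directly informs a finite set of vertices, which is nonempty with positive probability and independent of the other radii. So its cluster is infinite with positive probability if and only if this holds for a fixed non-root vertex. We may therefore work in the $d$-ary subtree of such a vertex, and call that vertex $o$.

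In this tree, \eqref{eq:noskip} and \eqref{eq:visit} hold with $c=1$ and $q=p$, and hence so does Lemma \ref{lem:mean}. Again $\theta_n$ is positive, does not depend on $u$, and decreases to $\theta$. List the vertices level by level, and read ``first'' and ``before'' in the proof of Theorem \ref{thm:main} as referring to this list. That proof uses only two properties of the order: ancestors precede their descendants, and each vertex has finitely many predecessors. Both hold here, so Steps 1 and 2 apply unchanged and give $p_c^{\mathbf{cp}}=q_*$.
\end{proof}

\end{document}
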